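\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}

\title{Hyperbolic Counting Problems Beyond the Large Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $\Gamma$ a cofinite Fuchsian group, we study the counting problems in $\Gamma_1\backslash\Gamma/\Gamma_2$ in short intervals $(x,x+H]$. Spectral large sieve inequalities give the expected asymptotic formula for almost all $x\in[X,2X]$ when $H\geq X^{1/2+\varepsilon}$. We show that it persists for $H\geq X^{1/2-\delta}$, with $\delta>0$ absolute. This holds for every group and every choice of points, closed geodesics or cusps, provided that $\Gamma_1$ and $\Gamma_2$ are not both parabolic. In the excluded case the statement is false for the modular group.
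\end{abstract}
\maketitle

\section{Introduction}
A basic measure of the regularity of a sequence is the length of the shortest intervals in which it is equidistributed. For the distances between the orbits of a Fuchsian group, spectral methods reach the length $X^{2/3}$ for all intervals and the length $X^{1/2}$ for almost all intervals. In this paper we go below the second of these thresholds.

Let $\Gamma\subset G=\mathrm{PSL}_2(\R)$ be a cofinite Fuchsian group acting on the upper half-plane $\HH$. Let each of $\ba,\bb$ be a point of $\HH$, a lift of an oriented closed geodesic, or a horocycle based at a cusp. We denote their stabilizers by $\Gamma_1,\Gamma_2$, and call them elliptic, hyperbolic or parabolic accordingly. If $d$ is the distance from $\ba$ to $\gamma\bb$, we put $B(\gamma)=\cosh d$ for two points or two geodesics, $B(\gamma)=\sinh d$ for a point and a geodesic, and $B(\gamma)=e^d/2$ when a horocycle is involved. The nine counting problems of Good concern the function
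$$N(X)=\#\{\gamma\in\Gamma_1\backslash\Gamma/\Gamma_2 : B(\gamma)\leq X\}.$$
The case of two points is the hyperbolic circle problem, for which the following theorem is due to Selberg (see \cite[Thm 12.1]{iwaniec}).

\begin{theorem}[Good, {\cite[Thm 4]{good}}]\label{goodthm}
We have $N(X)=M(X)+E(X)$, where $E(X)\ll X^{2/3}$ and
$$M(X)=c_0X+\sum_{1/2<s_j<1}c_jX^{s_j}.$$
Here $c_0>0$, and the finite sum is over the small eigenvalues $s_j(1-s_j)$ of the Laplacian.
\end{theorem}

The exponent $2/3$ is conjectured to be replaceable by $1/2+\varepsilon$. A logarithmic saving for certain Heegner points is proved in \cite{cclr}, and the conjectured exponent has been obtained for almost every centre in \cite{dimakis} and \cite{voskou2}. For a fixed configuration the main evidence is a mean square bound. It follows from the large sieve inequality of Chamizo \cite{chamizo1} for values of Maa{\ss} forms, and from that of Lekkas--Voskou \cite{lv} for their periods.

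\begin{theorem}[\cite{chamizo2}, \cite{chatzakos}, \cite{lp}, \cite{voskou1}]\label{sievethm}
Let $\ba$ and $\bb$ be two points, a point and a geodesic, or the same geodesic. Then
$$\frac1X\int_X^{2X}|E(x)|^2\,dx\ll X\log^2X.$$
\end{theorem}

It follows that $N(x+H)-N(x)\sim c_0H$ for almost all $x\in[X,2X]$, as long as $H\geq X^{1/2+\varepsilon}$. As far as we know, no smaller exponent was available for a general group. The difference $E(x+H)-E(x)$ involves spectral parameters of size $X/H$, and the large sieve bounds the contribution of each dyadic range of parameters to the mean square by the same quantity $X$. It is therefore of no use for $H\leq X^{1/2}$.

There is also a real obstruction at this length. If $\Gamma=\mathrm{PSL}_2(\Z)$ and $\ba=\bb$ is the horocycle $\Im z=1$, then $B(\gamma)=c^2/2$ for $\gamma\notin\Gamma_1$, where $c$ is the lower left entry of $\gamma$. Hence almost all intervals of length $o(X^{1/2})$ are empty. Our main result is that this does not happen in the other eight problems.

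\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\Gamma$ be any cofinite Fuchsian group, and assume that $\Gamma_1,\Gamma_2$ are not both parabolic. Then, uniformly for $X\geq2$ and $0<H\leq X/2$,
$$\frac1X\int_X^{2X}|E(x+H)-E(x)|^2\,dx\ll (X+H^2)X^{-\delta},$$
where the implied constant depends on $\Gamma$, $\ba$ and $\bb$.
\end{theorem}

Chebyshev's inequality gives the following consequence.

\begin{corollary}\label{cor}
Under the same assumptions, let $X^{1/2-\delta/4}\leq H\leq X/2$. As $X\to\infty$, we have $N(x+H)-N(x)\sim c_0H$ for all $x\in[X,2X]$ outside a set of measure $O(X^{1-\delta/4})$.
\end{corollary}

For example, take $\ba=\bb=i$ in the subgroup of the modular group on which $a+d$ and $b+c$ are even. This problem counts $r(n)r(n+1)$, where $r(n)$ is the number of representations of $n$ as a sum of two squares (see \cite[Ch.~12]{iwaniec}). We obtain
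$$\sum_{x<n\leq x+H}r(n)r(n+1)\sim 8H$$
for almost all $x\in[X,2X]$, in the range of Corollary \ref{cor}.

We deduce Theorem \ref{main} from a mean value theorem for Dirichlet polynomials.

\begin{theorem}\label{dirichlet}
There is an absolute constant $\delta_0>0$ with the following property. Under the assumptions of Theorem \ref{main}, for real $W\in C_c^\infty(\R)$ and $X^{1/5}\leq T\leq X^{1/2+\delta_0}$, we have
$$\int_T^{2T}\Big|\sum_{\gamma\in\Gamma_1\backslash\Gamma/\Gamma_2}W\Big(\log\frac{B(\gamma)}{X}\Big)B(\gamma)^{2\pi it}\Big|^2dt\ll X^{2-\delta_0}.$$
\end{theorem}

The bound that corresponds to the large sieve is $XT^2$.

\begin{remark}
We do not improve the pointwise exponent in Theorem \ref{goodthm}. The constant $\delta$ is effective but very small, and we do not compute it. One expects the asymptotic formula for almost all $x$ as soon as $H\geq X^\varepsilon$, and our method falls well short of this.
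\end{remark}

\subsection{Preliminaries}
We identify $\bv\in\R^3$ with the matrix $\left(\begin{smallmatrix}v_3&v_2\\ v_2&v_1\end{smallmatrix}\right)$. The action $\bv\mapsto g\bv g^t$ of $G$, which we write as $g\bv$, preserves the form
$$\langle \bv,\bv'\rangle=\tfrac12(v_1v_3'+v_3v_1')-v_2v_2'.$$
The point $x+iy\in\HH$ is represented by $y^{-1}(1,x,x^2+y^2)$. A vector with $\langle\bv,\bv\rangle=-1$ represents the oriented geodesic $\langle z,\bv\rangle=0$, and a positive semidefinite null vector represents the horocycle $\langle z,\bv\rangle=1/2$. In all three cases, if $\bv=v_1(1,x,x^2+\epsilon)$, then $|\epsilon|\leq v_1^{-2}$ and the object contains the point $x+i/|v_1|$. In these coordinates
\begin{equation}\label{pairing}
\langle\bv,\bv'\rangle=\tfrac12v_1v_1'\big((x-x')^2+\epsilon+\epsilon'\big).
\end{equation}
We have $B(\gamma)=|\langle\ba,\gamma\bb\rangle|$ for all but finitely many double cosets. By the symmetry $\gamma\leftrightarrow\gamma^{-1}$, we assume from now on that \emph{$\ba$ is a point or a geodesic}.

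Throughout, $X$ is large. Implied constants may depend on $\Gamma,\ba,\bb$ and on fixed smooth functions and compact sets, but all exponents are absolute. We write $F\lessapprox F'$ for $F\ll F'(\log X)^{O(1)}$. We put $e(x)=e^{2\pi ix}$, $\hat f(t)=\int f(u)e(-tu)\,du$ and $k_T(u)=Tk(Tu)$. When we count pairs of points, they are ordered and the diagonal is included.

Our main object is the measure
$$\mu=\frac1X\sum_{\substack{\gamma\in\Gamma_1\backslash\Gamma/\Gamma_2\\ B(\gamma)>0}}\delta_{\log(B(\gamma)/X)}.$$
By Theorem \ref{goodthm}, for intervals $J$ in a fixed compact set,
\begin{equation}\label{bt}
\mu(J)\ll |J|+X^{-1/3}.
\end{equation}
A \emph{test function of frequency $T$} is a function
$$g=W_1\cdot\big((W\mu)*k_T\big),$$
where $W,W_1\in C_c^\infty(\R)$ and $\hat k\in C_c^\infty(\R\setminus\{0\})$ are fixed. Each $T^{-j}g^{(j)}$ is then a linear combination of test functions with bounded coefficients. Fix an even $\hat k\geq0$, supported in $1/2\leq|t|\leq4$, with $\hat k\geq1$ on $[1,2]$. For real $W$ we define
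\begin{equation}\label{sigma}
\Sigma(T):=\int_\R|\widehat{W\mu}(t)|^2\,\hat k(t/T)\,dt=\int g\,d\mu,\qquad g=W\cdot\big((W\mu)*k_T\big).
\end{equation}
This $g$ is real valued. Theorem \ref{dirichlet} follows from the bound $\Sigma(T)\ll X^{-\delta_0}$.

We also use the standard sublevel set estimate. If a polynomial $R$ of degree at most $d$, in a fixed number of variables, has a coefficient of modulus at least $1$, then in a fixed bounded region
\begin{equation}\label{sublevel}
\mathrm{vol}\{|R|\leq\theta\}\ll_d\theta^{1/d}.
\end{equation}

\subsection{Summary}
In section \ref{decsection} we factor $\gamma$ into a short and a long element, as is done for bilinear forms over matrix groups in \cite{bk}. This expresses $\int g\,d\mu$ in terms of a sum $Z_g$ of about $K$ functions $g(r+\rho_p(\eta))$, sampled at about $X/K$ points $(r,\eta)$ of the plane. For $T=X^{1/2}$ these points occupy a proportion $1/K$ of the squares of side $1/T$. The second moment of $Z_g$ just fails to give cancellation on so small a set, and in section \ref{estsection} it recovers the large sieve bound. We obtain the saving from a fourth moment, in two steps.

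In section \ref{unifsection} we show that test functions do not correlate with linear phases on short intervals. This is a local Fourier uniformity statement in the sense of \cite{mrt}. In section \ref{quadsection} we show that such correlations control the terms of the fourth moment. That argument uses the differencing method of Gowers \cite{gowers}, and is a form of the degree lowering of Peluse \cite{peluse}. Christ \cite{christ} proves smoothing inequalities for quadrilinear integrals of the same shape in the absence of resonances. Our integrals do have resonances, since any four binary quadratic forms are linearly dependent, and this is why section \ref{unifsection} is needed. In section \ref{proofsection} we finish the proofs of Theorems \ref{dirichlet} and \ref{main}.

\section{A Bilinear Decomposition}\label{decsection}
Let $K\geq10$ and $I=[2,4]$. A \emph{$K$-system} is a finite set $P$, with real numbers $x_p,\epsilon_p,c_p$ attached to each $p\in P$, such that
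\begin{equation}\label{system}
|x_p|\leq1,\qquad |x_p-x_{p'}|\geq K^{-1}\ \ (p\neq p'),\qquad K^{-2}\ll|\epsilon_p|\leq(100K)^{-2},
\end{equation}
and $c_p\ll1$. We put
$$Q_p(\eta)=(\eta-x_p)^2+\epsilon_p,\qquad \rho_p=c_p+\log Q_p,\qquad m_p(\eta)=x_p-\frac{\epsilon_p}{\eta-x_p}.$$
For $3/2\leq\eta\leq5$ and $p\neq p'$ we have
\begin{equation}\label{rho}
\rho_p'=\frac{2}{\eta-m_p},\qquad |\rho_p'-\rho_{p'}'|\asymp|x_p-x_{p'}|,\qquad |\rho_p''-\rho_{p'}''|\ll|x_p-x_{p'}|.
\end{equation}
A \emph{block} consists of a non-empty $K$-system $P$, intervals $I_p\subset I$, a finite family $\mathcal Q$ of points $q=(r_q,\eta_q)$ with $r_q\ll1$ and $\eta_q\in I$, and a number $h\geq1$. For a block we define
$$Z_g(r,\eta)=\sum_{p\in P}1_{I_p}(\eta)\,g\big(r+\rho_p(\eta)\big).$$
We let $\mathcal N(\theta)$ be the number of pairs in $\mathcal Q$ with $|r_q-r_{q'}|\leq\theta$ and $|\eta_q-\eta_{q'}|\leq\theta$.

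\begin{proposition}\label{decomposition}
Let $10\leq K\leq X^{1/3}$, $Y=X/K$ and $1/Y\leq\lambda\leq1/10$. There are $O(\log X)$ blocks, in which each $I_p$ is a union of intervals $[n\lambda,(n+1)\lambda)$, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] In each block, $h|P|\ll K$.
\item[\textup{(b)}] In each block, $\#\{q:\eta_q\in J\}\ll Y|J|+1$ for every interval $J$, and
$$\mathcal N(\theta)\lessapprox Y+hY^2\theta^2\qquad(1/Y\leq\theta\leq1).$$
\item[\textup{(c)}] For every $C^1$ function $g$ supported in a fixed compact interval,
$$\int g\,d\mu=\frac1X\sum_{\textup{blocks}}\ \sum_{q\in\mathcal Q}Z_g(q)+O\big(\lambda\|g\|_\infty+Y^{-2}\|g'\|_\infty\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bv\in\Gamma\bb$ satisfy $|\langle\ba,\bv\rangle|\asymp X$. There is a unique $t\ll1/X$ for which $\bv-t\ba$ is null. This null vector defines a point $\xi(\bv)\in\partial\HH$, where $\xi\in\R$ corresponds to the line through $(1,\xi,\xi^2)$. If $\ba$ is a geodesic, then $\xi(\bv)$ is not one of its endpoints. Away from these endpoints $\Gamma_1$ acts freely on $\partial\HH$, with a fundamental domain $\mathcal F$ consisting of one or two half-open arcs. Hence the double cosets with $B(\gamma)\asymp X$ correspond to the vectors $\bv$ with $\xi(\bv)\in\mathcal F$.

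Cut $\mathcal F$ into $O(K)$ half-open arcs $\mathcal F_j$ of length $\asymp1/K$. Let $o$ be the highest point of the geodesic from $0$ to $3$. Consider the ray from $\ba$ to an endpoint of $\mathcal F_j$, perpendicular to $\ba$ if $\ba$ is a geodesic. Move this ray onto the ray from $o$ to $3$, and then translate along the geodesic towards $0$ by the distance $\log(CK)$. Call the resulting element $g_j\in G$. We fix a small compact neighbourhood $\mathcal O$ of the identity, then a large constant $C$, and then make the arcs short enough. For every $\tau\in\mathcal Og_j$ the interval $\tau\mathcal F_j$ then lies in $[9/4,15/4]$ and has length $\gg1$, and
\begin{equation}\label{centre}
\tau\ba=\pm y^{-1}(1,x,x^2\pm y^2),\qquad |x|\leq1,\qquad K^{-1}\ll y\leq(100K)^{-1}.
\end{equation}
Moreover, $\tau i$ is within bounded distance of $x+i/K$.

The points $g_j^{-1}i$ are within distance $\log K+O(1)$ of $i$. The corresponding part of $\Gamma\backslash G$ is covered by $O(\log K)$ sets $\Gamma\sigma\mathcal O$, since each dyadic range of heights in a cusp requires $O(1)$ of them. We divide the indices $j$ into classes according to $\sigma$. For each $j$ in the class of $\sigma$ there is $\gamma_j\in\Gamma$ with
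$$\tau_j:=\sigma^{-1}\gamma_j^{-1}\in\mathcal Og_j.$$
Note that $\tau_j\Gamma\bb=\sigma^{-1}\Gamma\bb$ depends only on the class. We define $x_j,y_j$ by (\ref{centre}) with $\tau=\tau_j$, and put $\epsilon_j=\pm y_j^2$ and $c_j=-\log(2Ky_j)$. We will use the following observation.
\begin{enumerate}
\item[($*$)] For $g\in G$ and a fixed compact $\mathcal C\subset G$, only $O(1)$ indices satisfy $\tau_j\in\mathcal Cg$.
\end{enumerate}
Indeed, for such indices the arcs $g\mathcal F_j$ of the circle $\partial\HH$ are disjoint and have length $\gg1$.

If, within a class, $x_j$ is confined to an interval of length $1/K$, then $\gamma_j^{-1}i$ is confined to a ball of bounded radius. This leaves $O(1)$ elements $\gamma_j$ and, by ($*$), $O(1)$ indices. Thus each class splits into $O(1)$ sets $P$, each of which is a $K$-system. For $\mathcal Q$ we take the vectors
$$\bv=v_1(1,\eta,\eta^2+\epsilon)\in\sigma^{-1}\Gamma\bb,\qquad \eta\in I,\qquad \big|\log(|v_1|/Y)\big|\leq C',$$
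where $C'$ is a large constant and $v_1$ has a prescribed sign. Each $P$ thus gives two blocks. We set $r_q=\log(|v_1|/Y)$ and $\eta_q=\eta$. Finally, we put $z=\sigma i$ and
$$h=\#\{\gamma\in\Gamma:d(\gamma z,z)\leq1\}.$$
For any ball of bounded radius, $O(h)$ elements of $\Gamma$ send $z$ into it.

For (a), consider the $h|P|$ products $\gamma_j\gamma$ with $j\in P$ and $d(\gamma z,z)\leq1$. Their inverses send $i$ into a ball of radius $\log K+O(1)$ about $z$, so they take $O(K)$ values. By ($*$), each value is taken $O(1)$ times.

For (b), we use that $\Gamma_2$ acts cocompactly on the object $\bb$. Each vector of $\mathcal Q$ can therefore be written as $\sigma^{-1}\gamma_q\bb$, with $\sigma^{-1}\gamma_qi$ within bounded distance of $\eta_q+i/Y$. A bounded neighbourhood of the segment $J+i/Y$ has area $O(Y|J|+1)$, and the first bound follows. In particular, there are $O(Y)$ pairs with $|\eta_q-\eta_{q'}|\ll1/Y$.

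Now consider the pairs counted by $\mathcal N(\theta)$ with $|\eta_q-\eta_{q'}|\asymp D/Y$, where $D\ll\theta Y$ exceeds a large constant. As in the pair correlation computations of \cite{kk}, we fix $\beta=\gamma_q^{-1}\gamma_{q'}$. It takes $O(D^2)$ values, because $d(i,\beta i)\leq2\log D+O(1)$. Let $\mathbf u=\bb-\beta\bb$. Then $\sigma^{-1}\gamma_q\mathbf u=\bv-\bv'$ is the difference of the two vectors of the pair, and its coordinates are $O(\theta Y)$. By (\ref{pairing}) we have $-\langle\mathbf u,\mathbf u\rangle\asymp D^2$. So $\mathbf u$ defines a geodesic $l_\beta$, and
$$\sinh d(\gamma_q^{-1}z,l_\beta)\asymp D^{-1}|\langle i,\bv-\bv'\rangle|\ll\theta Y/D,\qquad d(\gamma_q^{-1}z,i)\leq\log Y+O(1).$$
The region described by these two inequalities is covered by $O(\theta YD^{-1}\log Y)$ unit balls. This leaves $\lessapprox h\theta Y/D$ choices of $q$, and $q,\beta$ determine $q'$. Summing over $\beta$ and over dyadic $D$ proves (b).

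For (c), let $|\langle\ba,\bv\rangle|\asymp X$ and $\xi(\bv)\in\mathcal F_j$, and put $\xi=\tau_j\xi(\bv)$. Since $t\tau_j\ba\ll1/Y$, we have $\tau_j\bv=n(1,\xi,\xi^2)+O(1/Y)$, where $|n|\asymp Y$ by (\ref{pairing}). Hence $\tau_j\bv$ belongs to one of the two families $\mathcal Q$, and $\eta_q=\tau_j\xi(\bv)+O(Y^{-2})$. Conversely, every vector of $\mathcal Q$ is of the form $\tau_j\bv$ with $|\langle\ba,\bv\rangle|\asymp X$, and the same relation holds.

Let $I_j$ be the interval $\tau_j\mathcal F_j$ with its endpoints rounded to $\lambda\Z$. By (b), replacing the condition $\xi(\bv)\in\mathcal F_j$ by $\eta_q\in I_j$ affects $O(\lambda Y)$ terms for each of the $O(K)$ indices. By (\ref{pairing}),
$$\log\big(|\langle\ba,\bv\rangle|/X\big)=r_q+\rho_j(\eta_q)+O(Y^{-2}),$$
and (c) follows.
\end{proof}

\begin{remark}
For a horocycle $\ba$ one would have $\epsilon_p=0$. The lower bound for $|\epsilon_p|$ in (\ref{system}) is used only in Lemmas \ref{exceptional} and \ref{oscillatory}.
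\end{remark}

To pass from sums to integrals we use the method of Gallagher \cite{gallagher}.

\begin{lemma}\label{sampling}
Suppose that a finite family of points $q$ of the plane has at most $\mathcal N$ pairs lying in a common half-open square of the grid $\lambda\Z^2$. Let $F$ agree on each square with a smooth function on the plane. Then
$$\sum_q|F(q)|\ll\mathcal N^{1/2}\lambda^{-1}\sum_{|\alpha|\leq2}\lambda^{|\alpha|}\|\partial^\alpha F\|_2,$$
where the norms are taken over the interiors of the occupied squares.
\end{lemma}

\begin{proof}
On each square $S$, Sobolev's inequality gives
$$\sup_S|F|^2\ll\lambda^{-2}\sum_{|\alpha|\leq2}\lambda^{2|\alpha|}\int_S|\partial^\alpha F|^2.$$
Now apply the Cauchy--Schwarz inequality to the sum over the squares.
\end{proof}

\section{Estimates for Test Functions}\label{estsection}
We first recover the large sieve bound, in all the cases that we need. We then combine it with the positivity of $\mu$ to bound a third moment.

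\begin{proposition}\label{apriori}
Let $10\leq T\leq X^{2/3}$.
\begin{enumerate}
\item[\textup{(a)}] We have $\Sigma(T)\lessapprox T^2/X+1/T$.
\item[\textup{(b)}] Every test function $g$ of frequency $T$ satisfies
$$\|g\|_3^3+\int|g|^2\,d\mu+T^{-1}\|g\|_\infty^3\lessapprox1+T^2/X.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $g$ be as in (\ref{sigma}) and write $\Sigma=\Sigma(T)$. From the support of $\hat k$ and the decay of $\widehat W$ we have
$$\|g^{(j)}\|_2\ll T^j\Sigma^{1/2},\qquad \|g^{(j)}\|_\infty\ll T^{j+1/2}\Sigma^{1/2},\qquad \int_{|t|\leq T/4}|\hat g(t)|^2dt\ll T^{-2}\Sigma.$$
We apply Proposition \ref{decomposition} with $K=\min(T,X^{1/3})$ and $\lambda=1/T$. For $|\alpha|\leq2$, the function $T^{-|\alpha|}\partial^\alpha Z_g$ is a sum of $O(1)$ expressions
$$\sum_p1_{I_p}(\eta)\,b_p(\eta)\,T^{-j}g^{(j)}\big(r+\rho_p(\eta)\big),\qquad b_p,\ b_p'\ll1.$$
We expand the square of the $L^2$ norm, apply Plancherel's formula in $r$, and integrate by parts once in $\eta$ using (\ref{rho}). A diagonal term is $O(\Sigma)$, and a term with $p\neq p'$ is $O(\Sigma/(T|x_p-x_{p'}|))$. As $K\leq T$, the total is $\lessapprox|P|\Sigma$. By Lemma \ref{sampling} and Proposition \ref{decomposition}(a),(b), each block contributes
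$$\lessapprox X^{-1}\big(Y+hY^2T^{-2}\big)^{1/2}\,T\,|P|^{1/2}\Sigma^{1/2}\ll\big(TX^{-1/2}+K^{-1/2}\big)\Sigma^{1/2}$$
to $\Sigma$. The error term in Proposition \ref{decomposition}(c) is $O(T^{-1/2}\Sigma^{1/2})$. Since $1/K\leq T^2/X+1/T$, this proves (a).

For (b), fix a compact interval containing the supports of $W$ and $W_1$. Partition $\R$ into intervals $J$ of length $1/T$. Put $m_J=T\mu(J)$ if $J$ meets the fixed interval, and $m_J=0$ otherwise. On $J$ we have $|g|\ll\sum_{J'}m_{J'}(1+T\,\mathrm{dist}(J,J'))^{-2}$. By the inequalities of Young and H\"older, it is enough to show that
\begin{equation}\label{cubes}
T^{-1}\sum_Jm_J^3\lessapprox1+T^2/X.
\end{equation}
Choose $W_2\in C_c^\infty(\R)$ non-negative and at least $1$ within distance $2$ of the fixed interval. Choose a Schwartz function $\phi\geq0$, with $\phi\geq1$ on $[-1,1]$ and $\hat\phi$ supported in $[-1,1]$. For $1\leq T'\leq T$, we split $(W_2\mu)*\phi_{T'}$ by a smooth cut-off at frequency $X^{1/3}$. By (\ref{bt}), the low frequency part is bounded by a constant $C_0\geq1$. By (a), the high frequency part $u$ satisfies $\|u\|_2^2\lessapprox T'^2/X$. Enlarging $C_0$, we may assume that $m_J\leq C_0T$ for all $J$.

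Let $2C_0\leq\nu\leq C_0T$, and take $n=\lfloor\nu/2C_0\rfloor$ and $T'=T/n$. Group the intervals $J$ into intervals $J'$ of length $1/T'$. If $J'$ contains some $J$ with $m_J>\nu$, then on $J'$ we have
$$2C_0\leq T'\mu(J')\leq(W_2\mu)*\phi_{T'}\leq C_0+|u|.$$
Hence $\mu(J')\ll\int_{J'}|u|^2$, and
$$T^{-1}\sum_{m_J>\nu}m_J\ll\|u\|_2^2\lessapprox\frac{T^2}{\nu^2X}.$$
Summing over dyadic $\nu$ gives (\ref{cubes}).
\end{proof}

\section{Local Fourier Uniformity}\label{unifsection}
We partition $\R$ into half-open intervals of length $\ell_0=T^{-3/4}$, which we call \emph{windows}, and define
$$\|g\|_{u}=\sum_{J\ \text{window}}\ \sup_{\xi\in\R}\Big|\int_Jg(x)e(-\xi x)\,dx\Big|.$$
In this section we show that test functions are small in this norm. If they were not, then the points of $\mathcal Q$ in a small square would have large Fourier coefficients on many lines of slope $m_p(\eta)$. Eight of the frequencies would then form an additive cube. The slopes of a cube satisfy an algebraic relation, and the functions $m_p$ can satisfy it only for a few $\eta$.

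Let $\Omega=\{0,1\}^3$. For $m\in\R^\Omega$, let $\Delta(m)$ be the determinant of the $8\times8$ matrix with rows $(1,\omega,m_\omega,m_\omega\omega)$, $\omega\in\Omega$. It has degree at most one in each variable. We write $\partial_0\Delta$ for its derivative in $m_0=m_{(0,0,0)}$. A \emph{cube} is a family of points $(\alpha(\omega),\beta(\omega))\in\R^2$, $\omega\in\Omega$, where $\alpha,\beta$ are affine functions on $\R^3$. We regard a cube as a point of $\R^8$, by listing the vertex at $\omega=0$ and its three neighbours. Its \emph{slopes} are the numbers $m_\omega=\beta(\omega)/\alpha(\omega)$.

\begin{lemma}\label{determinant}
The slopes of a cube satisfy $\Delta(m)=0$. The rational function
$$\mathcal R=\partial_0\Delta(m)\prod_{\omega\neq\omega'}(m_\omega-m_{\omega'})$$
on the space of cubes is not identically zero.
\end{lemma}

\begin{proof}
We have $\Delta(m)=0$ exactly when there is a non-zero pair of affine functions with $\beta(\omega)=m_\omega\alpha(\omega)$ on $\Omega$. This gives the first statement. No factor $m_\omega-m_{\omega'}$ vanishes identically, so it remains to find one cube with $\partial_0\Delta(m)\neq0$.

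Take $\alpha=\omega_2-\omega_1-2$ and $\beta=\omega_3-\omega_1-4$, and suppose that $\partial_0\Delta(m)=0$. Then $\Delta$ still vanishes when $m_0$ is replaced by $m_0+1$. Let $(\alpha',\beta')$ be a corresponding non-zero pair. The polynomial $F=\alpha\beta'-\alpha'\beta$ has degree at most two and vanishes on $\Omega\setminus\{0\}$. Its alternating sum over $\Omega$ is zero, so $F(0)=\alpha(0)\alpha'(0)$ is zero as well. Hence $\alpha'(0)=0$ and $F=\sum_ia_i\omega_i(\omega_i-1)$ for some constants $a_i$. As $F$ vanishes on the line $(t,t+2,t+4)$, we have
$$a_1t(t-1)+a_2(t+2)(t+1)+a_3(t+4)(t+3)=0$$
identically in $t$, which forces $a_1=a_2=a_3=0$. Thus $(\alpha',\beta')$ is a constant multiple of $(\alpha,\beta)$. The constant is zero because $\alpha'(0)=0$, a contradiction.
\end{proof}

For a $K$-system $P$, let $\mathcal E$ be the set of $\eta\in I$ for which there are eight distinct elements $p_\omega\in P$ such that $m(\eta)=(m_{p_\omega}(\eta))_\omega$ satisfies
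\begin{equation}\label{excdef}
|\Delta(m(\eta))|\leq K^{-98},\qquad|\partial_0\Delta(m(\eta))|\geq K^{-1/2}.
\end{equation}

\begin{lemma}\label{exceptional}
The set $\mathcal E$ is covered by $O(K^8)$ intervals of total length $O(K^{-3})$.
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Fix eight elements for which (\ref{excdef}) holds at some $\eta_0\in I$, and write $x_\omega,\epsilon_\omega,m_\omega$ for their data. Then $R(\eta)=\Delta(m(\eta))\prod_\omega(\eta-x_\omega)$ is a polynomial of degree at most $8$, and
$$R(x_0)=-\epsilon_0\,\partial_0\Delta(m(x_0))\prod_{\omega\neq0}(x_0-x_\omega).$$
Here $\partial_0\Delta$ does not involve $m_0$. For $\omega\neq0$ we have $m_\omega(x_0)=m_\omega(\eta_0)+O(1/K)$, so $|\partial_0\Delta(m(x_0))|\gg K^{-1/2}$. By (\ref{system}), $|R(x_0)|\gg K^{-10}$. By (\ref{sublevel}), the part of $I$ where $R\ll K^{-98}$ consists of $O(1)$ intervals of length $O(K^{-11})$. There are $O(K^8)$ choices of the eight elements.
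\end{proof}

\begin{lemma}\label{local}
There is an absolute constant $A\geq10$ with the following property. Let $U$ be large, $K=U^A$, $L\geq K^{100}$ and $n\geq L^2/(U^2K)$. Let $P$ be a $K$-system and $\eta\in I\setminus\mathcal E$. Let $y_q\in\R^2$ be finitely many points with $y_q\ll L$, having at most $U^3n$ pairs at distance $\leq2K^{1/4}$, and put $\Phi(v)=\sum_qe(v\cdot y_q)$. Then, for all but at most $K/U$ elements $p\in P$,
$$\sup_{|\xi|\asymp1}\big|\Phi\big(\xi,\xi m_p(\eta)\big)\big|\leq n/U.$$
\end{lemma}

\begin{proof}
Suppose that the bound fails for $s>K/U$ elements. Put $L'=LU^5$. There are at most $U^3n$ points, so $\nabla\Phi\ll LU^3n$. For each of the $s$ elements we can therefore choose $v_p\in L'^{-1}\Z^2$ with $|\Phi(v_p)|\geq n/2U$, with first coordinate of size $\asymp1$, and with slope $m_p(\eta)+O(1/L')$. These points are distinct by (\ref{system}). Let $\mathcal S$ be the set of them, and put $a_v=|\Phi(v)|/\Phi(v)$.

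We first show that $\mathcal S$ is not concentrated. Let $\theta=K^{-1/4}$, and let $\mathcal S'$ be the part of $\mathcal S$ in a square of side $\theta$ and centre $v_0$. We apply Lemma \ref{sampling} with $\lambda=1/\theta$ to $F(y)=\sum_{v\in\mathcal S'}a_ve((v-v_0)\cdot y)$, and bound the norms by Parseval's formula on a square of side $L'$. This gives
$$|\mathcal S'|\,n/2U\leq\sum_q|F(y_q)|\ll(U^3n)^{1/2}\,\theta L'\,|\mathcal S'|^{1/2},$$
and hence
\begin{equation}\label{nonconc}
|\mathcal S'|\ll U^{17}\theta^2K.
\end{equation}

Next, let $\mathsf E$ be the number of solutions of $v_1+v_2=v_3+v_4$ in $\mathcal S$, and let $F(y)=\sum_{v\in\mathcal S}a_ve(v\cdot y)$. By the Cauchy--Schwarz inequality, and Lemma \ref{sampling} for $F^2$ with $\lambda=1$,
$$(sn/2U)^2\leq U^3n\sum_q|F(y_q)|^2\ll(U^3n)^{3/2}L'\,\mathsf E^{1/2}.$$
Writing $\mathsf E=\varepsilon s^3$, we obtain $\varepsilon\gg U^{-26}$.

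We now count cubes. Let $\mathsf r(w)$ be the number of $v$ with $v,v+w\in\mathcal S$. Let $\mathsf r(w,w')$ be the number of $v$ with $v$, $v+w$, $v+w'$ and $v+w+w'$ in $\mathcal S$. Then $\sum_{w'}\mathsf r(w,w')=\mathsf r(w)^2$ and $\sum_w\mathsf r(w)^2=\mathsf E$. The set $\mathcal W=\{w:\mathsf r(w)\geq\varepsilon s/4\}$ has at most $4s/\varepsilon$ elements, and $\sum_{w\notin\mathcal W}\mathsf r(w)^2\leq\mathsf E/4$. So the sum of $\mathsf r(w,w')$ over $\mathcal W^2$ is at least $\mathsf E/2$. The number of cubes with all vertices in $\mathcal S$ is therefore
$$\sum_{w,w'}\mathsf r(w,w')^2\geq\frac{\mathsf E^2}{4|\mathcal W|^2}\geq\frac{\varepsilon^4s^4}{64}\gg U^{-108}K^4.$$

Multiplying $\mathcal R$ by a power of $\prod_\omega\alpha(\omega)$, we get a fixed non-zero polynomial $\mathcal P$ on $\R^8$, of degree $d$ say. By (\ref{sublevel}), in a bounded region the set $|\mathcal P|\leq\theta$ meets $O(\theta^{1/d-8})$ cells of the grid $\theta\Z^8$. By (\ref{nonconc}), it contains $O(U^{68}\theta^{1/d}K^4)$ of our cubes. We take $A=800d$, so that $\theta^{1/d}=U^{-200}$. Then some cube in $\mathcal S$ has $|\mathcal R|\gg K^{-1/4}$. Its vertices come from eight distinct elements of $P$, and its slopes satisfy $\Delta=0$ and $|\partial_0\Delta|\gg K^{-1/4}$. These slopes are within $O(1/L')$ of the numbers $m_{p_\omega}(\eta)$, so (\ref{excdef}) holds. This contradicts $\eta\notin\mathcal E$.
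\end{proof}

\begin{proposition}\label{uniformity}
There is an absolute constant $\kappa>0$ such that, for $X^{1/2-\kappa}\leq T\leq X^{1/2+\kappa}$, every test function $g$ of frequency $T$ satisfies $\|g\|_u\lessapprox X^{-\kappa}$.
\end{proposition}

\begin{proof}
Put $\kappa=1/(2000A)$ and
$$U=X^\kappa,\qquad K=U^A,\qquad \ell_1=T^{-7/8},\qquad L=T\ell_1=T^{1/8},\qquad n=Y\ell_1^2,$$
where $Y=X/K$. Then $L\geq K^{100}$ and $n\geq L^2/(U^2K)$.

We have $\|g\|_u=\int g\psi$, where $\psi(x)=a_Je(-\xi_Jx)$ on each window $J$, with $|a_J|=1$. Hence $\|g\|_u=\int\Psi\,d\mu$, where
$$\Psi(u)=W(u)\int W_1(x)\psi(x)k_T(x-u)\,dx.$$
Clearly $\Psi\ll1$ and $\Psi'\ll T$. If $u\in J$ is at distance at least $\ell_1$ from the endpoints of $J$, then
\begin{equation}\label{psi}
\Psi(u)=a_JW(u)W_1(u)\hat k(\xi_J/T)e(-\xi_Ju)+O(1/T),
\end{equation}
and the main term vanishes unless $|\xi_J|\asymp T$. We apply Proposition \ref{decomposition} to $\Psi$ with $\lambda=\ell_1$. The error term is $O(1/U)$. A block with $h>U$ contributes $O(Y|P|/X)=O(1/U)$ trivially, so we consider a block with $h\leq U$. For each $p$ we are free to discard $\lessapprox Y/U$ points $q$.

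The points of $\mathcal Q$ lie in $O(\ell_1^{-2})$ squares $S$ of the grid $\ell_1\Z^2$. Let $(r_S,\eta_S)$ be the lower left corner of $S$, and $n_S$ the number of points in $S$. Only squares with $\eta_S\in I$ contribute. For $q\in S$ put
$$y_q=T\big(\eta_S(r_q-r_S)+2(\eta_q-\eta_S),\ r_S-r_q\big),$$
and let $n_S'$ be the number of pairs in $S$ with $|y_q-y_{q'}|\leq2K^{1/4}$. By Proposition \ref{decomposition}(b),
\begin{equation}\label{boxcounts}
\sum_Sn_S^2\lessapprox UYn,\qquad\sum_Sn_S'\lessapprox Y\big(1+U^3K^{-1/2}\big)\ll Y.
\end{equation}
Hence the squares with $n_S>U^2n$ contain $\lessapprox Y/U$ points. So do the squares with $n_S\leq U^2n$ and $n_S'>U^3n$. By Lemma \ref{exceptional} and Proposition \ref{decomposition}(b), the same is true of the squares with $\eta_S\in\mathcal E$. We discard all of these.

For each $p$, we also discard the squares on which $r+\rho_p(\eta)$ comes within $\ell_1$ of an endpoint of a window. There are $O(\ell_0^{-1}\ell_1^{-1})$ of them, so by (\ref{boxcounts}) they contain $\lessapprox Y(U/L)^{1/2}\leq Y/U$ points.

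On a remaining square we use (\ref{psi}) and replace $\rho_p$ by its linear approximation at $\eta_S$. By (\ref{rho}), with $m=m_p(\eta_S)$,
$$(1,m)\cdot y_q=T(\eta_S-m)\big(r_q-r_S+\rho_p'(\eta_S)(\eta_q-\eta_S)\big).$$
Therefore
$$\sum_{q\in S}\Psi\big(r_q+\rho_p(\eta_q)\big)\ll\sup_{|\xi|\asymp1}\Big|\sum_{q\in S}e\big((\xi,\xi m)\cdot y_q\big)\Big|+n_ST\ell_1^2.$$
By Lemma \ref{local}, the sum of the right hand side over $p$ is $O(K(n+n_S)/U)$. Summing over $S$ gives $O(X/U)$, as required.
\end{proof}

\section{A Quadrilinear Estimate}\label{quadsection}
Fix four distinct elements of a $K$-system, labelled $0,1,2,3$. Let $b$ be a function supported in $I$, with $|b|\leq1$ and total variation $O(1)$. We study the form
\begin{equation}\label{lambda}
\Lambda(f_0,f_1,f_2,f_3)=\int_I\int_\R b(\eta)\prod_{j=0}^3f_j\big(r+\rho_j(\eta)\big)\,dr\,d\eta.
\end{equation}
Put $\varphi_j=\rho_j-\rho_0$ and $D_{ij}=Q_i'Q_j-Q_iQ_j'$. For $i=1,2$, define
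$$\chi_i=1-\frac{\varphi_3'}{\varphi_i'}=\frac{\rho_i'-\rho_3'}{\rho_i'-\rho_0'}=\frac{D_{i3}\,Q_0}{D_{i0}\,Q_3}.$$
By (\ref{rho}), $\chi_i$ has constant sign on $I$, and $K^{-1}\ll|\chi_i|\ll K$.

\begin{lemma}\label{oscillatory}
There is an absolute constant $C$ such that, for all $y_1,y_2\in\R$ and $\zeta\in\R^3\setminus\{0\}$,
$$\int_Ie\Big(\zeta_0(\varphi_3+y_1\chi_1+y_2\chi_2)+\zeta_1\log|\chi_1|+\zeta_2\log|\chi_2|\Big)\,d\eta\ll K^C|\zeta|^{-1/24}.$$
\end{lemma}

\begin{proof}
The derivative of the phase is $R/S$, where $S=(Q_0Q_3D_{10}D_{13}D_{20}D_{23})^2$ and $R$ is a polynomial of degree at most $23$. Let $\|R\|$ be the largest modulus of a coefficient of $R$. By (\ref{sublevel}), the part of $I$ where $|R|\leq\|R\|^{1/24}$ has measure $O(\|R\|^{-1/24})$. The rest consists of $O(1)$ intervals on which $R/S$ is monotonic and $\gg\|R\|^{1/24}$ in modulus. So the integral is $O(\|R\|^{-1/24})$, and it is enough to show that $|\zeta|\ll K^{O(1)}\|R\|$.

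We locate the complex zeros of $S$. Both zeros of $Q_i$ are within $1/(100K)$ of $x_i$. With $a=\eta-x_i$ and $a'=\eta-x_j$, we have
$$\tfrac12D_{ij}=(x_i-x_j)aa'+\epsilon_ja-\epsilon_ia'.$$
By (\ref{system}) and Rouch\'e's theorem, $D_{ij}$ has one zero $x_i+a_{ij}$ with $|a_{ij}|<1/(10K)$, and its other zero is within $1/(10K)$ of $x_j$. At the first zero,
$$\frac{\epsilon_i}{a_{ij}}=x_i-x_j+\frac{\epsilon_j}{a'},\qquad\Big|\frac{\epsilon_j}{a'}\Big|\leq\frac1{1000K}.$$
For $i=1,2$, it follows that $|a_{i0}|,|a_{i3}|\geq|\epsilon_i|/3$ and $|\epsilon_i/a_{i0}-\epsilon_i/a_{i3}|\geq1/(2K)$. Hence
$$|a_{i0}-a_{i3}|\gg|\epsilon_i|/K\gg K^{-3}.$$

The terms of $R/S$ that involve $y_1,y_2$ are derivatives of rational functions, so they have no residues. The other terms form the derivative of
$$(\zeta_0-\zeta_1-\zeta_2)\log\frac{Q_3}{Q_0}+\zeta_1\log\frac{D_{13}}{D_{10}}+\zeta_2\log\frac{D_{23}}{D_{20}}.$$
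We integrate $R/S$ over three circles. For $i=1,2$, a circle about $x_i+a_{i3}$, with radius a small multiple of $K^{-3}$, encloses the residue $\zeta_i$. The circle of radius $1/(2K)$ about $x_0$ encloses residues with sum $\zeta_1+\zeta_2-2\zeta_0$. On all three circles $|S|\gg K^{-O(1)}$ and $R\ll\|R\|$. This gives the required bound for $|\zeta|$.
\end{proof}

\begin{proposition}\label{quadrilinear}
There are absolute constants $c,C>0$ with the following property. Let $f_0\in L^2(\R)$ be supported in a fixed compact interval. Let $f_1,f_2,f_3$ be bounded by $1$ and have total variation $O(T)$. Then, for $0<\sigma\leq1$,
$$\Lambda(f_0,f_1,f_2,f_3)\ll\sigma^{-1}\|f_0\|_u+\big(\sigma+\sigma^{-4}K^CT^{-c}\big)^{1/8}\|f_0\|_2.$$
\end{proposition}

\begin{proof}
We have $\Lambda=\int f_0\mathcal D$, where
$$\mathcal D(r)=\int_Ib(\eta)\prod_{j=1}^3f_j\big(r+\varphi_j(\eta)\big)\,d\eta,\qquad|\mathcal D|\leq2.$$
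The claim is therefore trivial unless $T$ is large and $K$ is at most a small power of $T$, which we assume.

On each window meeting the fixed interval, expand $\mathcal D$ in a Fourier series, and let $\mathcal D^\sharp$ consist of the terms whose coefficients exceed $\sigma$ in modulus. The moduli of these coefficients have sum at most $4/\sigma$. Hence $\int f_0\mathcal D^\sharp\ll\sigma^{-1}\|f_0\|_u$. Let $f$ be the complex conjugate of $\mathcal D-\mathcal D^\sharp$ on these windows, and zero elsewhere. Then $f\ll1/\sigma$ and
$$\|f\|_2^2=\int f\mathcal D=\Lambda(f,f_1,f_2,f_3)=:\Lambda'.$$
It remains to prove that
\begin{equation}\label{goal}
|\Lambda'|^4\ll\sigma+\sigma^{-4}K^CT^{-c}.
\end{equation}
We call a quantity \emph{admissible} if it is bounded by a term of the second kind.

Write $f_J=f1_J$ for a window $J$. The Fourier coefficients of $f$ on $J$ have $\ell^2$ norm $O(1)$ and $\ell^4$ norm $O(\sigma^{1/2})$. By H\"older's inequality, $\|\widehat{f_J}\|_\infty\ll\sigma^{1/2}\ell_0$, and therefore
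\begin{equation}\label{l4}
\int_\R|\widehat{f_J}(\xi)|^4\,d\xi\ll\sigma\ell_0^3.
\end{equation}

We first remove $f_1$ and $f_2$. Let $\ell=T^{-2/3}$ and $y_1,y_2\in[0,\ell]$. In the integral $\Lambda'=\int f\mathcal D$ we substitute
$$r\mapsto r+y_1+y_2,\qquad\eta\mapsto\eta-\frac{y_1}{\varphi_1'(\eta)}-\frac{y_2}{\varphi_2'(\eta)}.$$
By (\ref{rho}), this moves $\eta$ by $O(K\ell)$ and has Jacobian $1+O(K\ell)$. We replace each $\varphi_j$ by its linear approximation at $\eta$, which changes the argument of $f_j$ by $O(K^2\ell^2)$. Using the bounds for the total variations of $b$ and $f_j$, we obtain
\begin{align*}
\Lambda'=\iint b(\eta)\,f(r+y_1+y_2)\,f_3(r+\varphi_3+\chi_1y_1+\chi_2y_2)\,F_1F_2\,dr\,d\eta\ &\\
{}+O\big(\sigma^{-1}K^2T^{-1/3}\big)&,
\end{align*}
where $|F_i|\leq1$ and $F_i$ does not depend on $y_i$. We average over $y_1,y_2$. For fixed $(r,\eta)$, we apply the Cauchy--Schwarz inequality twice, which removes $F_1,F_2$ and doubles each variable $y_i$ into $y_i$ and $y_i+s_i$. We then apply H\"older's inequality on the bounded range of $(r,\eta)$, and put $x=r+y_1+y_2$. With the notation
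$$\square f(x,s_1,s_2)=f(x)\overline{f(x+s_1)}\,\overline{f(x+s_2)}f(x+s_1+s_2),$$
we find that, for some $y_1,y_2$ and up to an admissible error,
\begin{equation}\label{box}
|\Lambda'|^4\ll\ell^{-2}\Big|\int_\R\int_{-y_2}^{\ell-y_2}\int_{-y_1}^{\ell-y_1}\square f(x,s_1,s_2)\,F(x,s_1,s_2)\,ds_1\,ds_2\,dx\Big|,
\end{equation}
where
$$F(x,s_1,s_2)=\int_I\square f_3\big(x+\varphi_3+y_1(\chi_1-1)+y_2(\chi_2-1),\ \chi_1s_1,\ \chi_2s_2\big)\,d\eta.$$

We next replace $F$ by a slowly varying function. Let $\theta=T^{-1/100}$. The region where $\min|s_i|\leq\theta\ell$ contributes $O(\sigma^{-4}\theta)$ to (\ref{box}). In each quadrant of the remaining region we write $s_i=\pm\ell e^{a_i}$. In the variables $(x,a_1,a_2)$, the function $F$ agrees there with a convolution $F_0*\nu$ on $\R^3$. Here $F_0$ is $\square f_3$ in these variables, cut off to a box of volume $O(\log^2T)$. Up to a translation and a reflection, $\nu$ is the image of $d\eta$ under the curve
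$$\eta\mapsto\big(\varphi_3+y_1\chi_1+y_2\chi_2,\ \log|\chi_1|,\ \log|\chi_2|\big).$$
Let $\tilde F$ be the convolution of $F_0*\nu$ with $\theta^{-3}\phi(\cdot/\theta)$, where $\phi\in C_c^\infty(\R^3)$ is a fixed probability density. By Lemma \ref{oscillatory},
$$\hat\nu(\zeta)\big(1-\hat\phi(\theta\zeta)\big)\ll K^C|\zeta|^{-1/24}\min(1,\theta|\zeta|)\leq K^C\theta^{1/24}.$$
By Plancherel's formula, $\|F_0*\nu-\tilde F\|_2\ll K^C\theta^{1/24}\log T$. Since $\ell^{-2}ds_1ds_2\leq da_1da_2$, we may replace $F$ by $\tilde F$ in (\ref{box}) with an admissible error. The function $\tilde F$ is bounded, and it changes by $O(\ell_0/(\theta^2\ell))=O(\theta)$ when $x,s_1,s_2$ change by $O(\ell_0)$.

Finally, we split the integral into pieces according to the windows $J,J_1,J_2$ that contain $x$, $x+s_1$, $x+s_2$. The pieces that meet the boundary of the region of integration contribute $O(\sigma^{-4}\ell_0/\ell)$. On each of the other $O(\ell^2/\ell_0^3)$ pieces we replace $\tilde F$ by a constant, again with an admissible total error. On such a piece $x+s_1+s_2$ lies in one of $O(1)$ windows $J_3$, and the integral of $\square f$ over the piece equals
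$$\sum_{J_3}\int_\R\widehat{f_J}\ \overline{\widehat{f_{J_1}}}\ \overline{\widehat{f_{J_2}}}\ \widehat{f_{J_3}}\,d\xi\ll\sigma\ell_0^3,$$
by (\ref{l4}). These pieces contribute $O(\sigma)$ to (\ref{box}), which proves (\ref{goal}).
\end{proof}

\section{Proof of the Main Theorems}\label{proofsection}
\begin{proof}[Proof of Theorem \ref{dirichlet}]
We choose $\delta_0$ last, smaller than all the other exponents. For $X^{1/5}\leq T\leq X^{1/2-\delta_0}$, the bound $\Sigma(T)\ll X^{-\delta_0}$ follows from Proposition \ref{apriori}(a). So we put $V=X^{\delta_0}$ and assume that $X^{1/2}/V\leq T\leq X^{1/2}V$.

Let $g$ be as in (\ref{sigma}), and let $f$ be any of $g$, $g'/T$, $g''/T^2$. By Propositions \ref{apriori}(b) and \ref{uniformity},
\begin{equation}\label{gbounds}
\|f\|_3\leq V,\quad\|f'\|_1\leq TV,\quad\|f\|_\infty\leq T^{1/3}V,\quad\|f\|_u\lessapprox X^{-\kappa},\quad\int g^2d\mu\lessapprox V^2.
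\end{equation}

We first estimate the form (\ref{lambda}) when each $f_j$ is one of these three functions. We now allow the four elements $p_0,\dots,p_3$ of the $K$-system to repeat, subject to $p_0\neq p_1$ and $p_2\neq p_3$. By (\ref{rho}), for $p\neq p'$ the map $(r,\eta)\mapsto(r+\rho_p,r+\rho_{p'})$ is injective, with Jacobian of size $\asymp|x_p-x_{p'}|$. By the Cauchy--Schwarz inequality, for arbitrary $f_j\in L^2(\R)$,
\begin{equation}\label{trivial}
\Lambda\ll|x_{p_0}-x_{p_1}|^{-1/2}|x_{p_2}-x_{p_3}|^{-1/2}\prod_{j=0}^3\|f_j\|_2.
\end{equation}

Suppose that $\{p_0,p_1\}\neq\{p_2,p_3\}$. Then one of the elements, say $p_0$, occurs only once. For $j=1,2,3$, we replace $f_j$ by $\max(-\Theta,\min(\Theta,f_j))$, where $\Theta\geq V$. This changes $f_j$ by at most $V^{3/2}\Theta^{-1/2}$ in $L^2$, and so by (\ref{trivial}) it changes $\Lambda$ by $O(KV^5\Theta^{-1/2})$. After division by $\Theta$, the truncated functions are bounded by $1$ and have total variation at most $T$. If two of $p_1,p_2,p_3$ coincide, we merge the two corresponding functions into their product. We then complete the three distinct elements to a $K$-system with four elements, and attach the constant function $1$ to the new element. In either case Proposition \ref{quadrilinear} applies.

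We take $\sigma=X^{-\kappa'}$, where $0<\kappa'\leq\kappa/2$ is an absolute constant so small that $T^{-c}\leq\sigma^5$, and we take $\Theta=X^{\kappa'/28}$. We may assume that $C\geq1$. By (\ref{gbounds}),
$$\Lambda\ll\Theta^3K^CVX^{-\kappa'/8}+KV^5\Theta^{-1/2}\ll K^CV^5X^{-\kappa'/56}.$$
We now define $K$ by $K^{C+2}=X^{\kappa'/56}$. This is a fixed power of $X$ that does not depend on $\delta_0$, and
\begin{equation}\label{offdiagonal}
\Lambda\ll K^{-2}V^5\qquad\text{if }\{p_0,p_1\}\neq\{p_2,p_3\}.
\end{equation}

We apply Proposition \ref{decomposition} with this $K$ and with $\lambda=1/T$. In each block we have $Z_g^2=Z_{g^2}+Z^*$, where
$$Z^*(r,\eta)=\sum_{p\neq p'}1_{I_p}(\eta)1_{I_{p'}}(\eta)\,g\big(r+\rho_p(\eta)\big)\,g\big(r+\rho_{p'}(\eta)\big).$$
Since $Z_{g^2}\geq0$, Proposition \ref{decomposition}(c) for $g^2$ and (\ref{gbounds}) give $\sum_qZ_{g^2}(q)\lessapprox XV^2$.

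For $|\alpha|\leq2$, we expand $\|T^{-|\alpha|}\partial^\alpha Z^*\|_2^2$ into $O(K^4)$ forms $\Lambda$ of the above kind. We use (\ref{trivial}) when the two pairs agree, and (\ref{offdiagonal}) otherwise. This gives
$$\|T^{-|\alpha|}\partial^\alpha Z^*\|_2^2\ll V^4\sum_{p\neq p'}\frac1{|x_p-x_{p'}|}+K^2V^5\lessapprox K^2V^5.$$
As $h\ll K$, we have $\mathcal N(1/T)\lessapprox Y(1+X/T^2)\ll YV^2$. By Lemma \ref{sampling},
$$\sum_q|Z^*(q)|\lessapprox Y^{1/2}V\cdot T\cdot KV^{5/2}\leq XK^{1/2}V^5.$$
There are $O(Y)$ points in $\mathcal Q$, so by the Cauchy--Schwarz inequality
$$\frac1X\sum_q|Z_g(q)|\lessapprox\frac1X\big(Y\cdot XK^{1/2}V^5\big)^{1/2}=K^{-1/4}V^{5/2}.$$
The error term in Proposition \ref{decomposition}(c) is $O(T^{-2/3}V)$. Hence $\Sigma(T)\lessapprox K^{-1/4}V^{5/2}$. This is $O(X^{-\delta_0})$ once $\delta_0$ is so small that $V^{20}\leq K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
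We may assume that $\delta_0\leq1/15$. Take $W\geq0$ with $W=1$ on $[0,1]$. The derivative of $E(Xe^u)/X$ is $\mu-\mu_0$, where $\mu_0$ comes from $M$. On compact sets, the density of $\mu_0$ and all its derivatives are bounded. Put $\nu=W(\mu-\mu_0)$ and $T_1=X^{1/2+\delta_0}$.

Integration by parts and Theorem \ref{goodthm} give $\hat\nu(t)\ll(1+|t|)X^{-1/3}$. We use this for $|t|\leq X^{1/5}$. For larger $|t|$ we use Theorem \ref{dirichlet} and the rapid decay of $\widehat{W\mu_0}$. We obtain
\begin{equation}\label{low}
\int_{|t|\leq T_1}|\hat\nu(t)|^2\,dt\lessapprox X^{-\delta_0}.
\end{equation}
The measure $W\mu$ and the Fej\'er kernel are non-negative. Hence, for every $t_0\in\R$,
$$\int_\R\Big(1-\frac{|t-t_0|}{T_1}\Big)_+|\widehat{W\mu}(t)|^2dt\leq\int_\R\Big(1-\frac{|t|}{T_1}\Big)_+|\widehat{W\mu}(t)|^2dt\ll1.$$
It follows that
\begin{equation}\label{high}
\int_{|t|>T_1}|\hat\nu(t)|^2\,\frac{dt}{t^2}\ll T_1^{-2}.
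\end{equation}
By (\ref{low}) and (\ref{high}), we can write $\nu=F_1+F_2'$ as distributions, with $\|F_1\|_2^2\lessapprox X^{-\delta_0}$ and $\|F_2\|_2^2\ll T_1^{-2}$. For $x\in[X,2X]$, write $x=Xe^u$ and $x+H=Xe^{u'}$. Then $0\leq u<u'<1$ and $u'-u\leq H/X$. For almost every such $x$,
$$\frac{E(x+H)-E(x)}X=\int_u^{u'}F_1(w)\,dw+F_2(u')-F_2(u).$$
Taking mean squares, we conclude that
$$\frac1X\int_X^{2X}|E(x+H)-E(x)|^2dx\ll H^2\|F_1\|_2^2+X^2\|F_2\|_2^2\lessapprox H^2X^{-\delta_0}+X^{1-2\delta_0}.$$
The theorem follows with $\delta=\delta_0/2$.
\end{proof}

\end{document}
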